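\documentclass[a4paper,twocolumn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\cF}{\mathcal F}

\title{Persistent pinning and ring patterns in networks of bistable chemical reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it
A rigorous theory of stationary patterns is presented for bistable reactions with cubic kinetics on regular trees, non-regular trees and large random networks. On regular trees, spreading and retreating fronts are proved to be separated by an open band of pinned fronts at every coupling strength where reversal occurs, so the cusp of the approximate bifurcation diagram does not exist. The description of non-regular trees by activity domains is proved up to a boundary layer whose width is independent of the network. For random regular networks, three sharp thresholds determine the fate of a small activation. Two come from the tree. The third bounds a new regime, in which tree-like activations die out while every sufficiently short cycle carries a stable ring pattern.}
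\end{abstract}

Cells, droplets and electrodes are small reactors that exchange matter or charge with a few neighbors. The architecture of these connections can decide which patterns a reaction forms, as is well known for the Turing instability.\cite{NM} Bistable kinetics provides a second route to stationary structures, because a front between the active and passive states can be pinned by the discreteness of the medium.\cite{Keener}

Kouvaris, Sebek, Mikhailov and Kiss observed spreading, pinned and retreating fronts in trees of nickel electrodes.\cite{KSMK} They interpreted the patterns on a non-regular tree as unions of domains, and expected small domains to behave similarly in random networks. The underlying theory is approximate.\cite{KKM} It predicts that pinning ends at a cusp, beyond which a line separates spreading from retreat, and it neglects loops until a large part of the network is active.

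Rigorous work on trees has since treated fronts that are constant on each layer. Hupkes, Juki\'c, Stehl\'ik and \v{S}v\'igler proved pinning at weak coupling and retreat at strong coupling.\cite{HJSS} The reversal at large diffusion was enclosed in a thin region,\cite{HJ} and the pinning region was found exactly for piecewise linear kinetics.\cite{Stehlik} Most recently, the sufficient conditions for pinning were sharpened and extended to periodic trees.\cite{HSSY} For cubic kinetics these bounds do not decide whether the pinning interval can shrink to a point, as it does in chains with other kinetics.\cite{HPS,HSV} The passage to random networks has, to our knowledge, remained heuristic. This study addresses both questions. It is entirely analytical, and the proofs are given in the Supporting Information.

Consider a finite connected network with $N$ nodes and the equations
\begin{equation}\label{net}
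\dot u_x=(\cF u)_x:=f(u_x)+K\sum_{y\sim x}(u_y-u_x),
\end{equation}
where the sum is over the neighbors of $x$, $K>0$, and
\[
f(u)=f_h(u)=u(1-u)(u-h),\quad 0<h<1 .
\]
A node is \emph{active} if $u_x>h$. To \emph{activate} a set means to start with $u=1$ on it and $u=0$ elsewhere. The activation \emph{dies out} if $u\to0$.

On a regular tree with branching ratio $r$, the layers obey $\dot u_n=(Fu)_n$, where $n$ increases towards the periphery and
\[
(Fu)_n=f(u_n)+K[u_{n-1}-(r+1)u_n+ru_{n+1}].
\]
For any real $r\ge1$, the front joining $1$ at $n=-\infty$ to $0$ at $n=+\infty$ has a unique velocity $c(h,K,r)$.\cite{MP} At fixed $K$ put
\[
h_-(r)=\sup\{h:c>0\},\quad h_+(r)=\inf\{h:c<0\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=1$. Spreading (region $III$ of Ref.~\cite{KSMK}) corresponds to $h<h_-$, and retreat (region $IV$) to $h>h_+$. In between, the front is pinned (regions $I$ and $II$).

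\begin{theorem}\label{T1}
No point $(h,K,r)$ with $0<h<1$, $K>0$, $r\ge1$ is a limit both of points with $c>0$ and of points with $c<0$. Moreover, $h_-(r)<h_+(r)$ whenever $h_+(r)>0$.
\end{theorem}

Every continuous path from region $III$ to region $IV$ therefore contains an interval of pinning. There is no cusp and no common boundary. The condition $h_+>0$ only excludes couplings at which the front retreats for every $h$.

Next, consider non-regular networks. Call a set $D$ of nodes \emph{$L$-closed} if every non-backtracking walk of length at most $2L+1$ with both ends in $D$ stays in $D$. In a tree, every connected set is $L$-closed. Write $B_L(D)$ for the set of nodes within distance $L$ of $D$.

\begin{theorem}\label{T2}
Fix $h$, $K$, an integer $r\ge1$ and a sufficiently small $\eta>0$. There is an $L$ such that the following statements hold in every network.

(a) Let $h<h_-(r)$, let $D$ be connected, and let all degrees in $B_L(D)$ be at most $r+1$. Activating $B_L(y)$ for any one $y\in D$ gives a final state with $u\ge1-\eta$ on $D$.

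(b) Let $h<h_+(r)$ and let all degrees in $B_L(D)$ be at most $r+1$. After activation of $B_L(D)$, $u\ge1-\eta$ on $D$ at all times.

(c) Let $h>h_-(r)$, let $D$ be $L$-closed, and let all degrees in $B_L(D)\setminus D$ be at least $r+1$. After activation of any subset of $D$, $u\le\eta$ outside $B_L(D)$ at all times.

(d) If in (c) also $h>h_+(r)$, all degrees in $D$ are at least $r+1$, and $D$ contains no cycle, the activation dies out.
\end{theorem}

This is the domain rule of Ref.~\cite{KSMK}, with a margin of $L$ layers and no assumption of symmetry. Domains of low branching fill, shells of higher branching confine, and domains of still higher branching empty.

Cycles have to be excluded in (d). A tree-like domain retreats from its tips, and a ring has no tips. The layers $n\ge0$ around a cycle are governed by an operator $F^\circ$ that agrees with $F$ for $n\ge1$ and has
\[
(F^\circ u)_0=f(u_0)+K(r-1)(u_1-u_0).
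\]
A \emph{ring profile} is a nonzero, nonincreasing, finitely supported sequence $(\theta_n)_{n\ge0}$ in $[0,1]$ with $F^\circ\theta\ge0$. Let $h_\circ(r)$ be the supremum of the $h$ for which one exists.

Now choose the network uniformly among simple graphs with a prescribed degree sequence. Let all degrees lie between $r+1\ge3$ and a fixed $R+1$. Assume that their frequencies converge as $N\to\infty$, with a positive limit for the degree $r+1$.

\begin{theorem}\label{T3}
For $r\ge2$ one has $h_\circ(r)<1$, and $h_+(r)<h_\circ(r)$ whenever $h_+(r)>0$. For fixed $h$ and $K$ there are constants $\varepsilon,\alpha,C>0$ such that the following statements hold with probability tending to one.

(a) If $h<h_-(R)$, activating any ball of radius $C$ gives $u\to1$ everywhere.

(b) If $h>h_-(r)$, activating any set $S$ with $|S|\le\varepsilon N$ never makes more than $C|S|$ nodes active. If $h<h_-(r)$, this fails for every choice of $\varepsilon$ and $C$.

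(c) If $h_-(r)<h<h_+(r)$, there are at least $e^{\alpha N}$ stable stationary patterns. Each of at least $\alpha N$ nodes (every node, if $R=r$) is active in a stable pattern with at most $C$ active nodes.

(d) If $h>h_+(r)$ and $\rho$ is fixed, activation of $B_\rho(x)$ dies out for all but $o(N)$ nodes $x$.

(e) If $R=r$ and $h_-(r)<h<h_\circ(r)$, every cycle of length $\ell\le\varepsilon N$ is active in a stable pattern with at most $C\ell$ active nodes.

(f) If $h>h_\circ(r)$, every activation of at most $\varepsilon N$ nodes dies out.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lp{0.55\columnwidth}}
\hline
Range & Behavior\\
\hline
$h<h_-$ & A bounded seed activates the whole network.\\
$h_-<h<h_+$ & Small seeds stay confined. Every node carries a stable spot.\\
$h_+<h<h_\circ$ & Typical spots die out. Cycles carry stable rings.\\
$h>h_\circ$ & All seeds of up to $\varepsilon N$ nodes die out.\\
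\hline
\end{tabular}
\caption{Regimes of a large random regular network. All four are nonempty at every $K$ with $h_->0$.}
\label{tab}
\end{table}

Table~\ref{tab} summarizes the regular case. At $h_-$, the size of the smallest seed that activates the whole network jumps from a constant to a positive fraction of $N$. A need for seeds of linear size is familiar from bootstrap percolation;\cite{BP} here its onset is located exactly at the pinning threshold of the tree. The ring regime has appreciable width. As $K\to0$,
\begin{equation}\label{width}
h_\circ-h_+\ge(2-o(1))\,(\sqrt r-\sqrt{r-1})\sqrt K ,
\end{equation}
and for $r=2$, $K=0.01$ it contains $0.76<h<0.80$.

Thus, the front on a regular tree predicts exactly when small seeds are confined in a random network and when spots survive, but it does not predict when small patterns disappear. A network with minimum degree three has cycles of length $O(\log N)$. Loops can therefore sustain patterns on a vanishing fraction of the nodes, at parameters where the tree front retreats.

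These results concern the one-component model (\ref{net}), and Theorems~\ref{T2} and~\ref{T3} leave the threshold values themselves open. The margin $L$ is not estimated and may exceed the depth of existing experimental trees. Random networks with leaves or unbounded degrees are not covered, and for $R>r$ the threshold for complete activation is only placed between $h_-(R)$ and $h_-(r)$. The ring regime suggests an experiment: a single link that closes a long active path into a cycle should be able to turn extinction into a stationary pattern.

\paragraph*{\bf Acknowledgements.}
Several ideas in the proofs are borrowed. The link between a collapse of pinning and a continuum of stationary fronts is known for chains.\cite{HPS,HSV} Lemma~\ref{countable} is a version of Ushiki's theorem on saddle connections of entire maps.\cite{Ushiki} The perturbed fronts follow Fife and McLeod,\cite{FM} and the sliding argument follows Berestycki and Nirenberg.\cite{BN} Enlarging a set until no short path returns to it is a standard device for random graphs.\cite{Luczak}

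\section*{Supporting Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\paragraph*{\bf Preliminaries.}
Equation (\ref{net}) preserves order, as does the layer equation for bounded data. Call $w$ a subsolution if $\cF w\ge0$ and a supersolution if $\cF w\le0$. A solution starting above a subsolution stays above it, and likewise below a supersolution.

If a stationary state lies above a subsolution and touches it at a node, the equation there forces contact at all neighbors, hence everywhere. The same holds for supersolutions. We call this the \emph{contact principle}. In particular, a stationary state in $[0,1]^N$ other than $0$ and $1$ has all its values in $(0,1)$. The equation at an extremal node also shows that a stationary state with $\max u<h$ is $0$, and one with $\min u>h$ is $1$.

Equation (\ref{net}) is the gradient flow of a polynomial energy. By \L ojasiewicz's inequality, bounded solutions converge and local minima of the energy are Lyapunov stable.\cite{AK} Stability is meant in this sense. Note that $|f'|\le1$ on $[0,1]$.

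We use Mallet-Paret's theorem (Ref.~\cite{MP}, Theorem 2.1; see also Ref.~\cite{HJSS}, Section 2). For each $(h,K,r)$ there is a unique $c$ for which
\[
-c\Phi'=F\Phi,\qquad\Phi(-\infty)=1,\quad\Phi(\infty)=0
\]
has a nonincreasing solution on $\mathbb R$. Here $F$ acts on functions through unit shifts. Where $c\ne0$, the profile is $C^1$ and $c$ is locally a $C^1$ function of the parameters. Thus $\{c>0\}$ and $\{c<0\}$ are open.

If $c=0$, the values $\varphi_n=\Phi(n)$ form a stationary front, and it is strictly decreasing. Indeed, put $\Delta_n=\varphi_n-\varphi_{n+1}\ge0$. If $\Delta_n=0$, subtracting the equations at $n$ and $n+1$ gives $\Delta_{n-1}+r\Delta_{n+1}=0$, so $\varphi$ would be constant.

For $h_1<h_2$ and every small $\eta>0$ there is a $\gamma>0$ with
\begin{equation}\label{shift}
f_{h_2}(v+\eta)\le f_{h_1}(v)-\gamma,\qquad-\eta\le v\le1 .
\end{equation}
By compactness it suffices to check strict inequality without $\gamma$. On $[-\eta,0]$ this follows from the signs of the two terms. On $[0,1]$ we have $f_{h_1}-f_{h_2}=(h_2-h_1)v(1-v)$. Near $0$ and $1$, $f_{h_2}$ is strictly decreasing, and elsewhere this difference exceeds the $O(\eta)$ effect of the shift.

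By (\ref{shift}), the moving front for $h_1$, raised by $\eta$, is a supersolution for $h_2$. A translate of it lies above the front for $h_2$. Hence $c$ is nonincreasing in $h$.

\paragraph*{\bf Barriers.}
\begin{lemma}\label{barriers}
For every small $\eta>0$ there is an integer $L\ge1$ with the following properties.

(i) If $h>h_-$, there is a nonincreasing function $\Psi$, equal to $1$ on $(-\infty,0]$ and to $\eta$ on $[L,\infty)$, with $F\Psi<0$ wherever $\Psi<1$. If $h>h_+$, it can be taken continuous.

(ii) If $h<h_+$, there is a nonincreasing function $\Theta$, equal to $1-\eta$ on $(-\infty,1]$ and to $0$ on $[L,\infty)$, with $F\Theta>0$ wherever $\Theta>0$. If $h<h_-$, it can be taken continuous.
\end{lemma}

\begin{proof}
(i) Take the front $\Phi$ for some $h'<h$ with $c(h')\le0$. If $h>h_+$, choose $c(h')<0$, so that $\Phi$ is continuous. By (\ref{shift}), $F(\Phi+\eta)\le-c(h')\Phi'-\gamma\le-\gamma$. Replacing $\Phi$ by $\max(\Phi-\beta,0)$ changes the left side by $O(\beta)$. For small $\beta\in(0,\eta)$, a translate of
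\[
\min\{1,\ \eta+\max(\Phi-\beta,0)\}
\]
therefore works, since the cutoff at $1$ only lowers neighboring values.

(ii) Take $h'>h$ with $c(h')\ge0$, and with $c(h')>0$ if $h<h_-$. Then $F(\Phi-\eta)\ge\gamma$. Use a translate of $\max\{0,\min(\Phi+\beta,1)-\eta\}$.
\end{proof}

We always take $\eta<\min(h,1-h)$.

\paragraph*{\bf Bounds on the thresholds.}
Crude estimates suffice here; see Ref.~\cite{HSSY} for accurate inner bounds on the pinning region. Let $1/r<h<h_+$. Let $n$ be the last integer with $a=\Theta(n)>h$, and put $b=\Theta(n+1)$. Summing $F\Theta\ge0$ over the integers beyond $n$ gives
\[
K(a-rb)\ge-f(b)\ge0 .
\]
Hence $b\le a/r\le1/r$, and $-f(b)\ge\kappa b$ with $\kappa=(h-1/r)(1-1/r)$. It follows that $b\le Ka/(rK+\kappa)$. At $n$ itself,
\[
\tfrac14a(1-h)^2\ge f(a)\ge K[r(a-b)-(1-a)],
\]
so that
\begin{equation}\label{nec}
\frac{(1-h)^2}{4K}\ge r-\frac{rK}{rK+\kappa}-\frac{1-h}{h}.
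\end{equation}
For $r>1$ this fails near $h=1$, so $h_+<1$.

For $r\ge2$, a ring profile has $\theta_0>h$, as is seen at the last site where it equals $\theta_0$. The same computation gives (\ref{nec}) if $n\ge1$, and $(1-h)^2/4\ge K(r-1)^2/r$ if $n=0$. Hence $h_\circ<1$.

The choice $\theta_0=(1+h)/2$, $\theta_n=0$ for $n\ge1$, gives
\[
h_\circ\ge1-2\sqrt{(r-1)K}.
\]
For fixed $r'\in(0,r)$ and small $K$, (\ref{nec}) fails at $h=1-2\sqrt{r'K}$. This proves (\ref{width}). For $r=2$ and $K=0.01$ we get $h_\circ\ge0.8$. At $h=0.76$ the left side of (\ref{nec}) is $1.44$ and the right side exceeds $1.55$, so $h_+\le0.76$.

\paragraph*{\bf Regular trees.}
\begin{lemma}\label{defect}
Let $(u_n)_{n\in\mathbb Z}$ take values in $(0,1)$, with limits $1$ at $-\infty$ and $0$ at $+\infty$, and let $(Fu)_n=0$ for $n\ne0$. If $(Fu)_0>0$, then $c\ge0$ in a neighborhood of $(h,K,r)$. If $(Fu)_0<0$, then $c\le0$ in a neighborhood.
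\end{lemma}

\begin{proof}
Let $(Fu)_0>0$. Choose $a,\sigma>0$ with $f'\le-\sigma$ within $2a$ of $0$ and $1$. Choose $M$ so that $u_n$ is within $a$ of $0$ or $1$ for $|n|>M$. Put $p_n=q^{|n|}$ for $|n|\le M$ and $p_n=0$ otherwise, where $0<q<K/(K(r+1)+1)$.

For small $\lambda>0$ and $0<|n|\le M$,
\[
F(u+\lambda p)_n\ge\lambda q^{|n|-1}\big[K-(K(r+1)+1)q\big]>0 .
\]
The left side is also positive at $n=0$, and it is nonnegative for $|n|>M$. Subtracting a small constant $\zeta\in(0,a)$ preserves positivity for $|n|\le M$ and adds at least $\sigma\zeta$ elsewhere. So $F(u+\lambda p-\zeta)$ has a positive lower bound, which survives small changes of $(h,K,r)$. For all nearby parameters,
\begin{equation}\label{robust}
w=\max(u+\lambda p-\zeta,0)
\end{equation}
satisfies $Fw\ge0$. It is nonzero, vanishes for large $n$, and has $\sup w<1$.

Suppose $c<0$ at such parameters. For large $s$ we have $w_n\le\Phi(n-s)$ for all $n$. Then $w_n\le\Phi(n-s-ct)\to0$, a contradiction.

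If $(Fu)_0<0$, the same construction gives the supersolution $\min(u-\lambda p+\zeta,1)$. It is not identically $1$, equals $1$ for very negative $n$, and has positive infimum. It lies above a translate of $\Phi$, which excludes $c>0$.
\end{proof}

\begin{lemma}\label{countable}
At most countably many sequences satisfy $Fu=0$ and have limits $1$ at $-\infty$ and $0$ at $+\infty$.
\end{lemma}

\begin{proof}
The pairs $(u_n,u_{n+1})$ form an orbit of the polynomial automorphism
\[
(x,y)\mapsto\big(y,\ [(r+1)y-x-f(y)/K]/r\big)
\]
of $\mathbb C^2$. At the fixed point $(j,j)$, $j=0,1$, the multipliers solve
\[
r\mu^2-(r+1+|f'(j)|/K)\mu+1=0 .
\]
One lies in $(0,1)$ and the other exceeds $1$. The stable and unstable sets of a saddle of a holomorphic automorphism of $\mathbb C^2$ are images of injective holomorphic immersions of $\mathbb C$ (Ref.~\cite{MNTU}, Chapter 6). Let $P$ parametrize the unstable set of $(1,1)$, and $Q$ the stable set of $(0,0)$, with $Q(0)=(0,0)$.

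Let $U\subset\mathbb C$ be the open set of points near which $P=Q\circ\omega$ for some holomorphic function $\omega$. As $Q$ is injective, $\omega$ is well defined on $U$. It has no zero, since $(0,0)$ is not in the unstable set of $(1,1)$. We claim:

\smallskip
$(*)$ If $P(z_j)=Q(\omega_j)$, $(z_j,\omega_j)\to(z_*,\omega_*)\in\mathbb C^2$ and $z_j\ne z_*$, then $z_*\in U$.
\smallskip

Indeed, $Q$ maps a small disc around $\omega_*$ biholomorphically onto a curve that is locally the zero set of a holomorphic function $\chi$. The zeros $z_j$ of $\chi\circ P$ accumulate at $z_*$. So $\chi\circ P$ vanishes near $z_*$, which gives $(*)$.

Suppose the lemma is false. Then uncountably many pairs satisfy $P(z)=Q(\omega)$, and distinct pairs have distinct $z$. They have an accumulation point, so $U\ne\emptyset$. By $(*)$, $\omega(z)\to\infty$ as $z$ approaches any boundary point of $U$. Hence $1/\omega$, extended by zero outside $U$, is continuous on $\mathbb C$.

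Rad\'o's theorem states that a continuous function which is holomorphic off its zero set is holomorphic (Ref.~\cite{Rudin}, Chapter 12). The extension is therefore entire. Its zeros are isolated, so $U$ is dense.

For $z\in U$, the orbit of $P(z)$ gives a bounded complex solution of $Fu=0$. If $m=\sup|u_n|>1$, then
\[
m(m-1)^2\le\sup|f(u_n)|\le2K(r+1)m .
\]
So $m\le1+\sqrt{2K(r+1)}$, and $P$ is bounded on a dense set. By Liouville's theorem $P$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
At a common limit point $c=0$, by openness. Let $\varphi$ be a stationary front and take $a\in(\varphi_0,\varphi_{-1})$. Hold $u_0=a$ and let the other sites evolve from $\varphi$. By comparison they increase and stay below $\varphi_{n-1}$. The limit satisfies $\varphi_n\le u_n\le\varphi_{n-1}$, and $(Fu)_n=0$ for $n\ne0$.

Lemma~\ref{defect} excludes both signs of $(Fu)_0$, so $Fu=0$. This holds for every $a$, contrary to Lemma~\ref{countable}.

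Finally, suppose $h_-=h_+>0$. The common value is below $1$: for $r>1$ by (\ref{nec}), and for $r=1$ because the symmetry $u_n\mapsto1-u_{-n}$ gives $h_-+h_+=1$. It would thus be a common limit point.
\end{proof}

\paragraph*{\bf Non-regular networks.}
\begin{proof}[Proof of Theorem~\ref{T2}]
Take $L$, $\Psi$, $\Theta$ from Lemma~\ref{barriers}, and let $d$ be the graph distance.

(b) For $0\le s\le1$ put $w^s_x=\Theta(d(x,D)-s)$. Suppose $w^s_x>0$, so that $n=d(x,D)\le L$. If $n=0$, then $(\cF w^s)_x=f(1-\eta)>0$. If $n\ge1$, one neighbor is at distance $n-1$, and the at most $r$ others have values at least $\Theta(n+1-s)$. Hence
\begin{equation}\label{sub}
(\cF w^s)_x\ge F\Theta(n-s)>0 .
\end{equation}
Where $w^s$ vanishes, $\cF w^s\ge0$ trivially. So $w^0$ is a subsolution, and it lies below the initial state.

(a) Use the same functions with $\{y\}$ in place of $D$. The final state satisfies $u\ge w^0$, so $u>0$. Let $s$ be the largest number in $[0,1]$ with $u\ge w^s$. If $s<1$, continuity gives a node with $w^s_x=u_x>0$. There $0=(\cF u)_x\ge(\cF w^s)_x>0$, which is impossible. Thus
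\[
u\ge w^1\ge\Theta(d(\cdot,y'))
\]
for every neighbor $y'$ of $y$. Repeat this along paths in $D$.

(c) A node at distance $n\in[1,L]$ from $D$ has exactly one neighbor at distance $n-1$, and all its other neighbors are at distance $n+1$. Otherwise it would lie on a non-backtracking walk of length $2n$ or $2n+1$ with both ends in $D$. So $B_L(D)$ splits into trees $T_v$, $v\in D$, where $T_v$ consists of the nodes whose nearest point of $D$ is $v$.

Put $w=\Psi(d(\cdot,D))$. Where $w=1$, clearly $\cF w\le0$. At any other node with $n\le L$, there are at least $r$ outer neighbors, so $(\cF w)_x\le F\Psi(n)<0$. For $n>L$, $(\cF w)_x=f(\eta)<0$. Thus $w$ is a supersolution, which proves (c).

(d) Let $u$ be the final state. Say that a set $H\subset D$ \emph{carries} $u$ if it is $L$-closed and $u\le\Psi(d(\cdot,H))$. For $H=\emptyset$ this means $u\le\eta$, which forces $u=0$. By (c), $D$ carries $u$. All degrees in $D$ are at least two and $D$ has no cycle, so $D$ is not the whole network. Hence some node is at distance $L+1$ from $D$, and $u<1$ by the contact principle.

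\smallskip
\emph{Pruning step. If $H$ carries $u$ and $v\in H$ has at most one neighbor in $H$, then $H\setminus\{v\}$ carries $u$.}
\smallskip

The smaller set is $L$-closed, because a non-backtracking walk in $H$ cannot pass through $v$. Define the trees $T_v$ with respect to $H$. Let $w^s_x=\Psi(d(x,v)+s)$ on $T_v$ and $w^s_x=\Psi(d(x,H))$ elsewhere. Let $s$ range over $[0,1]$ if $v$ has a neighbor in $H$, and over $[0,L]$ otherwise. At each $x\in T_v$ with $w^s_x<1$,
\[
(\cF w^s)_x\le F\Psi(d(x,v)+s)<0 .
\]
For $x\neq v$ this follows as in (c). It holds at $v$ because $v$ has at least $r$ outer neighbors, and its neighbor in $H$, if any, has the value $1=\Psi(s-1)$.

Since $u<1$, no first contact between $u$ and $w^s$ can occur on $T_v$ as $s$ increases. So $u\le w^s$ at the end of the range, where $w^s\le\Psi(d(\cdot,H\setminus\{v\}))$. This proves the step.

Repeated pruning reduces the forest $D$ to the empty set, so $u=0$.
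\end{proof}

\paragraph*{\bf Random networks.}
Put $k=R+1$. We use three standard facts. The network is connected with probability tending to one.\cite{Wormald} It is distributed as a uniform pairing of half-edges conditioned to be simple, and this condition has probability bounded away from zero.\cite{Hofstad} Finally, it converges locally in probability to a branching process.\cite{Hofstad} In particular, for each fixed radius, all but $o(N)$ balls are trees, and a positive fraction are trees in which every node has degree $r+1$ in the network.

\begin{lemma}\label{sparse}
Let $0<\delta\le1/(4L)$. There is an $\varepsilon_0\in(0,1)$ such that, with probability tending to one:

(i) every set of $s\le\varepsilon_0N$ nodes spans at most $(1+\delta)s$ links;

(ii) every set $S$ with $(6L+1)|S|\le\varepsilon_0N$ lies in an $L$-closed set of at most $(6L+1)|S|$ nodes.
\end{lemma}

\begin{proof}
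(i) Let $m=\lceil(1+\delta)s\rceil$ and $ek^2\varepsilon_0\le1$. In the pairing, a given set of $s$ nodes spans at least $m$ links with probability at most
\[
\binom{ks}{m}(ks/N)^m\le(ek^2s/N)^{(1+\delta)s}.
\]
Summing over all sets gives at most
\[
\sum_{1\le s\le\varepsilon_0N}\big[e(ek^2)^{1+\delta}(s/N)^\delta\big]^s .
\]
For small $\varepsilon_0$ the bracket is below $1/2$, and the sum tends to zero by dominated convergence.

(ii) Start from $S\ne\emptyset$. While the current set is not $L$-closed, take a non-backtracking walk of length between $2$ and $2L+1$ with its ends in the set and its other nodes outside, and add these nodes. Let $a\le2L$ be their number. Each meets at least two links of the walk, and at least one link meets the old set. So at least $a+1$ links are added.

After $3|S|$ steps there would be at most $(6L+1)|S|$ nodes, and the links would outnumber them by at least $2|S|$. Since $\delta(6L+1)<2$, this contradicts (i).
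\end{proof}

\begin{lemma}\label{stable}
Let $h>h_-(r)$, and let the network be connected and satisfy Lemma~\ref{sparse}. Let $w$ be a subsolution with values in $[0,1]$ and support $S\ne\emptyset$, where $(6L+1)|S|\le\varepsilon_0N$. Then there is a stable stationary state $u\ge w$ with at most $k^{L+1}(6L+1)|S|$ active nodes.
\end{lemma}

\begin{proof}
Enclose $S$ in an $L$-closed set $D$ by Lemma~\ref{sparse}. Then $\bar w=\Psi(d(\cdot,D))\ge w$ is a supersolution. Neither $w$ nor $\bar w$ is stationary, since they are nonconstant and attain $0$ and $1$, respectively.

The box $w\le u\le\bar w$ is forward invariant, so a minimizer of the energy on it is stationary. By the contact principle it is interior. It is thus a local minimum, hence stable. Its active nodes lie in $B_L(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The bound $h_\circ<1$ was proved above. Suppose $h_+>0$. Since $h_+<1$, at $h=h_+$ we have $c=0$ and a strictly decreasing stationary front $\varphi$. As $\Delta_n\to0$ for $n\to-\infty$, we can shift it so that $\Delta_0>\Delta_{-1}$. Its restriction to $n\ge0$ then satisfies
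\[
(F^\circ\varphi)_0=K(\Delta_0-\Delta_{-1})>0
\]
and $(F^\circ\varphi)_n=0$ for $n\ge1$. Apply the construction (\ref{robust}) on $n\ge0$, with $F^\circ$ in place of $F$. Both $\varphi$ and $p$ are nonincreasing there, so the result is a ring profile for all $h$ near $h_+$. Hence $h_\circ>h_+$.

(a) Apply Theorem~\ref{T2}(a) with $R$ in place of $r$ and $D$ the whole network. The final state has $\min u>h$, so it equals $1$.

(b) Confinement follows from Lemma~\ref{sparse}(ii) and Theorem~\ref{T2}(c). Now let $h<h_-(r)$. For any fixed $\rho$, some ball $B_{\rho+L}(x)$ is a tree with all degrees $r+1$. By Theorem~\ref{T2}(a), a seed of at most $k^{L+1}$ nodes activates $B_\rho(x)$. As $\rho$ is arbitrary, no constant $C$ works.

(c) Let $Y_0$ be the set of nodes $y$ such that all degrees in $B_L(y)$ equal $r+1$. Then $|Y_0|\ge\alpha_0N$ for some $\alpha_0>0$, and $Y_0$ contains every node if $R=r$. For $\emptyset\ne Y\subset Y_0$, the function $\Theta(d(\cdot,Y))$ is a subsolution by (\ref{sub}). If $|Y|/N$ is small, Lemma~\ref{stable} gives a stable pattern that is active on $Y$ and has at most $C|Y|$ active nodes.

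Single nodes $Y$ give the bounded patterns. For the count, take $|Y|=m=\lfloor\beta N\rfloor$. One pattern serves at most $(eC)^m$ sets $Y$. The number of patterns is therefore at least $(\alpha_0N/(eCm))^m$, which is at least $2^m$ for small $\beta$.

(d) If $B_{\rho+L}(x)$ induces a tree, then $B_\rho(x)$ is $L$-closed and has no cycle. Apply Theorem~\ref{T2}(d).

(e) As $f_h$ decreases with $h$ on $[0,1]$, a ring profile $\theta$ exists for every $h<h_\circ$. For a cycle $Z$ put $w_x=\theta_{d(x,Z)}$. A node of $Z$ has at most $r-1$ neighbors outside $Z$, so $(\cF w)_x\ge(F^\circ\theta)_0\ge0$. At the other nodes, the comparison used for (\ref{sub}) gives $\cF w\ge0$. Since $\theta_0>h$, Lemma~\ref{stable} gives the required pattern.

(f) Fix $h'\in(h_\circ,h)$. Take $\eta$ so small that (\ref{shift}) holds for $h'$ and $h$. Since $h>h_+$, we may take $\Psi$ continuous. Put $\tau=1/(Kk+1)$. The maps $u\mapsto u+\tau\cF u$ and $v\mapsto v+\tau F^\circ v$ then preserve order on data with values in $[0,1]$.

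\emph{Step 1: a ring collapses in finitely many iterations.} For $n\ge0$ define
\[
v^0_n=\Psi(n),\qquad v^{j+1}=\max(\eta,\ v^j+\tau F^\circ v^j).
\]
Since $F^\circ v^0\le0$, the iterates decrease with $j$, and they equal $\eta$ for $n\ge L$. Each is nonincreasing in $n$. Indeed, if $v$ has differences $\Delta_n\ge0$, those of $v+\tau F^\circ v$ are at least $[1-\tau K(r+1)-\tau]\Delta_n\ge0$.

The limit $v$ satisfies $(F^\circ v)_n=0$ wherever $v_n>\eta$. If $v-\eta$ were nonzero, it would be a ring profile for $h'$, by (\ref{shift}). This is impossible, so $v^j\to\eta$ and $F^\circ v^j\to f(\eta)<0$, both uniformly. Hence $v^m\equiv\eta$ for some finite $m$, which does not depend on the network.

Choose $\delta\le1/(4L)$ with $2\delta<k^{-(m+L+1)}$, and put $\varepsilon=\varepsilon_0/(6L+1)$. By Lemma~\ref{sparse}, an activated set of at most $\varepsilon N$ nodes lies in an $L$-closed set of at most $\varepsilon_0N$ nodes. As in Theorem~\ref{T2}, that set carries the final state $u$, and $u<1$. Let $H$ be a minimal subset that carries $u$, and suppose $H\ne\emptyset$. By the pruning step, every node of $H$ has at least two neighbors in $H$.

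\emph{Step 2: $H$ has no long unbranched part.} Call $z\in H$ \emph{$j$-plain} if every node within distance $j$ of $z$ in the subgraph $H$ has exactly two neighbors in $H$. We claim that for such $z$,
\[
u_x\le v^j_{d(x,z)}\qquad(x\in T_z).
\]
For $j=0$ this holds because $H$ carries $u$. If $z$ is $(j+1)$-plain, then $z$ and its two neighbors in $H$ are $j$-plain. Let $x\in T_z$ and $n=d(x,z)$. For $n=L$ we have $u_x\le\eta$. For $n<L$, order preservation gives
\[
u_x=u_x+\tau(\cF u)_x\le v^j_n+\tau(F^\circ v^j)_n\le v^{j+1}_n .
\]
Here any outer neighbors beyond those counted in $F^\circ$ only lower the bound, since $v^j$ is nonincreasing. This proves the claim.

Suppose some $z$ is $(m+L)$-plain, and let $X$ be its ball of radius $L$ in $H$. Every $z'\in X$ is $m$-plain, so $u\le\eta$ on $T_{z'}$. Hence $u\le\Psi(d(\cdot,H\setminus X))$. The set $X$ is either a whole component of $H$ or an unbranched path of $2L+1$ nodes, which a non-backtracking walk needs $2L+2$ steps to cross. So $H\setminus X$ is $L$-closed and carries $u$, contrary to minimality.

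\emph{Step 3: counting.} Every node of $H$ is thus within distance $m+L$ of a node with at least three neighbors in $H$. There are at least $k^{-(m+L+1)}|H|>2\delta|H|$ such nodes. Therefore $H$ spans more than $(1+\delta)|H|$ links, contrary to Lemma~\ref{sparse}(i). Hence $H=\emptyset$ and $u=0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{NM} H. Nakao, A. S. Mikhailov, \emph{Nat. Phys.} \textbf{2010}, 6, 544.
\bibitem{Keener} J. P. Keener, \emph{SIAM J. Appl. Math.} \textbf{1987}, 47, 556.
\bibitem{KSMK} N. E. Kouvaris, M. Sebek, A. S. Mikhailov, I. Z. Kiss, \emph{Self-organized stationary patterns in networks of bistable chemical reactions}, arXiv:1609.07783.
\bibitem{KKM} N. E. Kouvaris, H. Kori, A. S. Mikhailov, \emph{PLoS ONE} \textbf{2012}, 7, e45029; arXiv:1206.4447.
\bibitem{HJSS} H. J. Hupkes, M. Juki\'c, P. Stehl\'ik, V. \v{S}v\'igler, \emph{Propagation reversal for bistable differential equations on trees}, arXiv:2206.05029.
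\bibitem{HJ} H. J. Hupkes, M. Juki\'c, \emph{Propagation reversal on trees in the large diffusion regime}, arXiv:2401.12899.
\bibitem{Stehlik} P. Stehl\'ik, \emph{Explicit propagation reversal bounds for bistable differential equations on trees}, arXiv:2412.19548.
\bibitem{HSSY} H. J. Hupkes, P. Stehl\'ik, V. \v{S}v\'igler, J. Yu, \emph{Propagation failure for bistable differential equations on periodic trees}, arXiv:2611.34357.
\bibitem{HPS} H. J. Hupkes, D. Pelinovsky, B. Sandstede, \emph{Proc. Amer. Math. Soc.} \textbf{2011}, 139, 3537.
\bibitem{HSV} J. Hesoun, P. Stehl\'ik, J. Volek, \emph{Collapse of propagation failure and explicit traveling waves for bistable lattice equations}, arXiv:2611.37696.
\bibitem{MP} J. Mallet-Paret, \emph{J. Dynam. Differential Equations} \textbf{1999}, 11, 49.
\bibitem{BP} J. Balogh, B. Pittel, \emph{Random Structures Algorithms} \textbf{2007}, 30, 257.
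\bibitem{Ushiki} S. Ushiki, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{1980}, 291, 447.
\bibitem{FM} P. C. Fife, J. B. McLeod, \emph{Arch. Ration. Mech. Anal.} \textbf{1977}, 65, 335.
\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{Bol. Soc. Brasil. Mat.} \textbf{1991}, 22, 1.
\bibitem{Luczak} T. \L uczak, \emph{Combinatorica} \textbf{1991}, 11, 295.
\bibitem{AK} P.-A. Absil, K. Kurdyka, \emph{Systems Control Lett.} \textbf{2006}, 55, 573.
\bibitem{MNTU} S. Morosawa, Y. Nishimura, M. Taniguchi, T. Ueda, \emph{Holomorphic Dynamics}, Cambridge University Press, \textbf{2000}.
\bibitem{Rudin} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, \textbf{1987}.
\bibitem{Wormald} N. C. Wormald, \emph{J. Combin. Theory Ser. B} \textbf{1981}, 31, 156.
\bibitem{Hofstad} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Cambridge University Press, Vol.~1, \textbf{2017}, Chapter 7; Vol.~2, \textbf{2024}, Chapter 4.
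\end{thebibliography}

\end{document}
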